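\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rint}{rint}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\pr}{Pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Strict convexity of the rate function]{A short proof of the criterion for strict convexity of the rate function}
\author{Claude}
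\date{Autonomous unpublished manuscript}

\begin{abstract}
Vysotsky characterized the random vectors in $\R^d$ whose rate function is strictly convex on the whole of its effective domain. We give a short elementary proof of this theorem, including its description of the faces of the domain. The proof also shows that a rate function that is affine on a segment must be affine on some half-line.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{logarithmic Laplace transform} and the \emph{rate function} of a random vector $X$ in $\R^d$, $d\ge1$, are
\[
K_X(u):=\log \E e^{u\cdot X}, \qquad I_X(v):=\sup_{u\in\R^d}\bigl(u\cdot v-K_X(u)\bigr).
\]
We assume no integrability, and write $\D(f):=\{f<+\infty\}$ for the effective domain of a function~$f$. Both functions are convex, and $K_X$ is lower semi-continuous by Fatou's lemma. We call $I_X$ \emph{strictly convex} if it is affine on no non-degenerate segment in $\D(I_X)$.

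On $\intr\D(K_X)$ we can differentiate $K_X$ under the expectation. If this set is non-empty and $|\nabla K_X(u_k)|\to\infty$ whenever its points $u_k$ tend to a point of $\partial\D(K_X)$, then $K_X$ is called \emph{steep}. We write $\cl$ for closure, $\rint$ for relative interior, and $C_X:=\conv(\supp X)$ for the convex hull of the topological support of $X$. If $\P(X\in A)>0$, then $X|A$ has the law of $X$ given $X\in A$.

Classical duality \cite[Theorem~26.3]{R} decides whether $I_X$ is strictly convex on $\rint\D(I_X)$. For general convex functions this does not settle what happens on the relative boundary; see \cite{BLW} for a recent account. Vysotsky \cite[Theorem~2]{V} found a criterion for strict convexity of $I_X$ on all of $\D(I_X)$. The purpose of this note is to give a simpler proof of that result.

Put
\[
M_A(u,v):=\E\bigl[e^{u\cdot(X-v)};\,X\in A\bigr], \qquad M:=M_{\R^d}.
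\]
These functions are convex in $u$ and increasing in $A$. If $\P(X\in A)>0$, then
\begin{equation}\label{eq:M}
\inf_{u\in\R^d}M_A(u,v)=\P(X\in A)\,e^{-I_{X|A}(v)}.
\end{equation}
We say that $u$ is a \emph{maximizer for} $v$ if it attains the supremum defining $I_X(v)$, that is, if it minimizes $M(\cdot,v)$. In this case $u\in\D(K_X)$ and $v\in\D(I_X)$. A point $u\in\intr\D(K_X)$ is a maximizer for exactly one $v$, namely $v=\nabla K_X(u)$. Let $U_X$ be the set of all maximizers, so that
\[
\intr\D(K_X)\subset U_X\subset\D(K_X).
\]

We build on two facts.

\begin{prop}\label{prop}
Let $X$ be a random vector in $\R^d$.
\begin{enumerate}[a)]
\item There is a maximizer for every $v\in\rint C_X$.
\item Suppose that $\ell\cdot X\le c$ a.s., where $\ell\in\R^d$ and $c\in\R$. Put $L:=\{x:\ell\cdot x=c\}$ and $G_L:=\cl(\D(K_X)+\R\ell)$. Then $I_X(v)=+\infty$ when $\ell\cdot v>c$, and
\begin{equation}\label{eq:key}
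e^{-I_X(v)}=\inf_{u\in G_L}M_L(u,v),\qquad v\in L.
\end{equation}
\end{enumerate}
In particular, $\rint C_X\subset\D(I_X)\subset\cl C_X$ and $\rint\D(I_X)=\rint C_X$.
\end{prop}

The case $\ell=0$, $c=0$ is allowed; it gives $L=\R^d$ and $G_L=\cl\D(K_X)$.

Part~a) is the classical existence theorem for maximum likelihood estimates in exponential families \cite[Chapter~9]{BN}. Formula~\eqref{eq:key} is a variant of \cite[Lemma~4]{V} and comes from the same passage to the limit. Restrictions of a measure to faces, with the parameter confined to a convex set, were studied earlier by Csisz\'ar and Mat\'u\v{s} \cite{CM05,CM08}; closures of projected parameter sets, like $G_L$, appear in \cite[Theorem~2]{CM05}. We prove both parts in a few lines.

The main point of our argument is that all the conditions of the criterion are necessary for one reason. Suppose that $M_L(\cdot,v)$ has a minimum at a boundary point $u$ of $G_L$. If we move $v$ along an outer normal to $G_L$ at $u$, the infimum in \eqref{eq:key} is still attained at $u$. Hence $I_X$ is affine on a half-line. This effect is familiar for non-steep $K_X$ in dimension one, and in general it reflects the unboundedness of subdifferentials at boundary points \cite[Theorem~23.4]{R}. Here it gives steepness when $L=\R^d$, and the projection condition of \cite{V} when $L$ is a hyperplane.

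We keep from \cite{V} the induction on $\dim C_X$, which the recursive form of the criterion suggests. The proof in \cite{V} also uses Cram\'er's upper bound for random walks, a minimax theorem, biconjugation, a reduction to full-dimensional support, and three applications of the duality theorem \cite[Theorem~26.3]{R}. We need none of these. Our tools are Fatou's lemma, dominated convergence, and the basic properties of convex sets listed in the next section.

\section{Main result}

Let $S\subset\R^d$ be non-empty and convex. A hyperplane \emph{supports} $S$ if it meets $S$ and has $S$ on one side. A \emph{face} of $S$ is a convex subset that contains every segment of $S$ whose relative interior it meets. The intersection of $S$ with a supporting hyperplane is an example. Let $\F(S)$ be the set of non-empty faces, and $\F^*(S)$ the set of inclusion-maximal elements of $\F(S)\setminus\{S\}$. Besides the separation theorem, we use the following facts from \cite{R}.
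\begin{enumerate}[(C1)]
\item The set $\rint S$ is non-empty and contains $(u,w]$ whenever $u\in\cl S$ and $w\in\rint S$ (Theorems 6.1 and 6.2).
\item Two convex sets have equal closures if and only if they have equal relative interiors, and $\rint$ commutes with affine maps (Corollary 6.3.1 and Theorem 6.6).
\item A non-empty convex subset of $S$ misses $\rint S$ if and only if it lies in a hyperplane that supports $S$ and does not contain $S$ (Theorem 11.6).
\item A proper face misses $\rint S$ and has smaller dimension than $S$. A face contains every convex subset of $S$ whose relative interior it meets (Corollary 18.1.3 and Theorem 18.1).
\end{enumerate}
By (C4), dimension increases strictly along a chain of faces, so every non-empty proper face lies in a maximal one. By (C3), (C4) and maximality, every member of $\F^*(S)$ is the intersection of $S$ with a supporting hyperplane.

Call a hyperplane $L$ \emph{charged} if it supports $C_X$ and $0<\P(X\in L)<1$. We always write it as $L=\{x:\ell\cdot x=c\}$ with $\ell\cdot X\le c$ a.s. Put
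\[
\F^*_+(C_X):=\{C\in\F^*(C_X):\P(X\in C)>0\}.
\]
If $C=C_X\cap L$, then $C$ and $L$ contain the same points of $\supp X$. Thus the probabilities above make sense, and for every $C\in\F^*_+(C_X)$ the vector $X|C$ has the law of $X|L$ for a charged $L$. Moreover, $\dim C_{X|C}<\dim C_X$ and $\D(K_X)\subset\D(K_{X|C})$. This justifies the recursion in the next two definitions, which are those of \cite{V}.

\begin{definition}
Let $\pr_L$ be the orthogonal projection onto $L$. The function $K_X$ has the \emph{projection property} if
\begin{equation}\label{eq:P}
\pr_L(\rint\D(K_X))=\pr_L(\rint\D(K_{X|L}))\quad\text{for every charged }L, \tag{P}
\end{equation}
and $K_{X|C}$ has the projection property for all $C\in\F^*_+(C_X)$.
\end{definition}

\begin{definition}
Suppose that $\intr\D(K_X)\neq\varnothing$. The function $K_X$ is \emph{totally steep} if it is steep and $K_{X|C}$ is totally steep for all $C\in\F^*_+(C_X)$.
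\end{definition}

\begin{remark}\label{rem}
For each charged $L$, the equality in \eqref{eq:P} is equivalent to
\begin{equation}\label{eq:P'}
\D(K_{X|L})\subset G_L.
\end{equation}
Indeed, by (C2) the equality says that $\pr_L\D(K_X)$ and $\pr_L\D(K_{X|L})$ have the same closure. Equivalently, so do their preimages under $\pr_L$. These are $\D(K_X)+\R\ell$ and $\D(K_{X|L})$, and the first is contained in the second.
\end{remark}

Here is the result. Part~a) and the equivalence of (i) and (iii) make up \cite[Theorem~2]{V}. Condition (ii) is a by-product of our proof.

\begin{theorem}\label{thm}
Let $X$ be a random vector in $\R^d$, $d\ge1$.
\begin{enumerate}[a)]
\item If \eqref{eq:P} holds, then
\[
\F^*(\D(I_X))\subset\{\D(I_{X|C}):C\in\F^*_+(C_X)\}\subset\F(\D(I_X))\setminus\{\D(I_X)\}.
\]
\item The following are equivalent:
\begin{enumerate}[(i)]
\item $I_X$ is strictly convex;
\item $I_X$ is affine on no half-line contained in $\D(I_X)$;
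\item $\intr\D(K_X)\neq\varnothing$, and $K_X$ has the projection property and is totally steep.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (ii) explains the following special case, which is \cite[Corollary~1]{V}.

\begin{cor}
The rate function is strictly convex whenever $\D(K_X)=\R^d$.
\end{cor}

\begin{proof}
For every $r>0$ we have $I_X(v)\ge r|v|-\max_{|u|\le r}K_X(u)$. So $I_X$ grows faster than linearly, and (ii) holds.
\end{proof}

\section{Proofs}

Throughout, $D:=\D(K_X)$.

\begin{proof}[\bf Proof of Proposition~\ref{prop}]
a) Let $V$ be the linear span of $C_X-v$. Since $X-v\in V$ a.s., it suffices to minimize $M(\cdot,v)$ over $V$. Take a minimizing sequence $u_k\in V$. If it is unbounded, then along a subsequence $|u_k|\to\infty$ and $u_k/|u_k|\to\theta\in V$. The event $\theta\cdot(X-v)>0$ has positive probability because $v\in\rint C_X$. Fatou's lemma then gives $M(u_k,v)\to\infty$, which is impossible. So the sequence has a limit point, and this point minimizes $M(\cdot,v)$, again by Fatou's lemma.

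b) If $\ell\cdot v>c$, then $M(t\ell,v)\le e^{-t(\ell\cdot v-c)}\to0$ as $t\to\infty$, so $I_X(v)=+\infty$. Now let $v\in L$. For $u\in D$, dominated convergence gives
\[
M(u,v)\ge M(u+t\ell,v)\downarrow M_L(u,v)\qquad\text{as } 0\le t\uparrow\infty.
\]
Hence $e^{-I_X(v)}=\inf_{u\in D}M_L(u,v)$. The function $M_L(\cdot,v)$ is invariant under shifts along $\ell$, so we may replace $D$ by $D+\R\ell$. We may then pass to the closure. Indeed, if $u\in G_L$ and $w\in\rint(D+\R\ell)$, then $(u,w]\subset D+\R\ell$ by (C1), and by convexity the infimum of $M_L(\cdot,v)$ over $(u,w]$ is at most $M_L(u,v)$.

Finally, a) gives $\rint C_X\subset\D(I_X)$, the first claim of b) and separation give $\D(I_X)\subset\cl C_X$, and (C2) gives the equality of relative interiors.
\end{proof}

The next lemma is a standard reformulation of steepness, cf.\ \cite[Theorem~26.1]{R}. We include a direct proof.

\begin{lemma}\label{lem:steep}
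We have $U_X\subset\intr D$ if and only if $\intr D\neq\varnothing$ and $K_X$ is steep.
\end{lemma}

\begin{proof}
Let $U_X\subset\intr D$. Then $\intr D\neq\varnothing$ by Proposition~\ref{prop}.a. If $K_X$ is not steep, there are $u_k\in\intr D$ with $u_k\to u\in\partial D$ and $\nabla K_X(u_k)\to v\in\R^d$. By lower semi-continuity, the inequalities $K_X(z)\ge K_X(u_k)+\nabla K_X(u_k)\cdot(z-u_k)$ yield $K_X(z)\ge K_X(u)+v\cdot(z-u)$ for all $z$. So $u\in U_X$, a contradiction.

Conversely, let $u\in U_X$, so that $u$ minimizes $f(z):=K_X(z)-z\cdot v$ for some $v$. Take a closed ball $B\subset\intr D$ with centre $w\ne u$ and radius $r>0$. The convex function $f$ is non-decreasing along the segment from $u$ to $w$. Hence every $z\in(u,w]\subset\intr D$ satisfies $\nabla f(z)\cdot(w-z)\ge0$, and
\[
\max_B f\ge f(z)+\max_{y\in B}\nabla f(z)\cdot(y-z)\ge f(u)+r|\nabla f(z)|.
\]
Thus $\nabla K_X$ is bounded on $(u,w]$, and steepness rules out $u\in\partial D$.
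\end{proof}

\begin{lemma}\label{lem:faces}
Assume \eqref{eq:P}. For each $C\in\F^*_+(C_X)$, the set $\D(I_{X|C})$ is a non-empty proper face of $\D(I_X)$ on which $I_X-I_{X|C}$ is constant. These faces cover $\D(I_X)\setminus\rint C_X$.
\end{lemma}

\begin{proof}
Let $L$ be charged. By \eqref{eq:P'}, we have $M_L(\cdot,v)=+\infty$ outside $G_L$. So \eqref{eq:M} and \eqref{eq:key} give
\begin{equation}\label{eq:restr}
I_X=I_{X|L}-\log\P(X\in L)\quad\text{on }L.
\end{equation}
By Proposition~\ref{prop} for $X|L$, the set $\D(I_{X|L})$ is non-empty and lies in $L$. Therefore it equals $\D(I_X)\cap L$. This is a face because $\D(I_X)$ lies on one side of $L$, and it is proper because $\rint C_X\subset\D(I_X)$ misses $L$. The first claim follows.

Now let $v\in\D(I_X)\setminus\rint C_X$. By (C3), some hyperplane $L\ni v$ supports $\cl C_X$ without containing it, so $\P(X\in L)<1$. Since $I_X(v)<\infty$, formula \eqref{eq:key} shows that $\P(X\in L)>0$. Thus $L$ is charged and $v\in\D(I_{X|L})$. Choose $C\in\F^*(C_X)$ containing the proper face $C_X\cap L$. Then $M_C\ge M_L$, so $C\in\F^*_+(C_X)$, and $v\in\D(I_{X|C})$ by \eqref{eq:M}.
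\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm}]
a) The second inclusion is part of Lemma~\ref{lem:faces}. For the first, take $F\in\F^*(\D(I_X))$ and $v\in\rint F$. By (C4), $v\notin\rint\D(I_X)=\rint C_X$, so $v$ lies in one of the proper faces $\D(I_{X|C})$. This face contains $F$ by (C4), and equals $F$ by maximality.

b) Clearly, (i) implies (ii). We prove the other two implications by induction on $\dim C_X$. The arguments include the case $\dim C_X=0$, where $\F^*_+(C_X)$ is empty.

\smallskip
\underline{(ii) implies (iii).} Let $L$ be either $\R^d$ or a charged hyperplane. We claim that
\begin{equation}\label{eq:claim}
U_{X|L}\cap\partial G_L=\varnothing.
\end{equation}
Otherwise some $u\in\partial G_L$ minimizes $M_L(\cdot,v)$ for some $v\in\D(I_{X|L})\subset L$. Choose $n\neq0$ such that $z\cdot n\le u\cdot n$ for all $z\in G_L$. Since $G_L+\R\ell=G_L$, we have $n\cdot\ell=0$, and so $v+tn\in L$ for all $t$. If $t\ge0$, both factors in
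\[
M_L(z,v+tn)=e^{-tz\cdot n}\,M_L(z,v)
\]
attain their minimum over $z\in G_L$ at $z=u$. Hence \eqref{eq:key} gives
\[
I_X(v+tn)=t\,u\cdot n-\log M_L(u,v)<\infty,\qquad t\ge0,
\]
contrary to (ii). This proves \eqref{eq:claim}.

For $L=\R^d$, the claim gives $U_X\subset\intr(\cl D)=\intr D$. By Lemma~\ref{lem:steep}, $\intr D\neq\varnothing$ and $K_X$ is steep.

For a charged $L$, the claim shows that the connected set $\intr\D(K_{X|L})\subset U_{X|L}$ misses $\partial G_L$. This set meets $G_L$, as it contains $\intr D$. So it lies in $G_L$, and so does its closure, which contains $\D(K_{X|L})$. Thus \eqref{eq:P} holds by Remark~\ref{rem}.

Lemma~\ref{lem:faces} now shows that each $X|C$ with $C\in\F^*_+(C_X)$ inherits (ii). By induction it satisfies (iii), and hence so does $X$.

\smallskip
\underline{(iii) implies (i).} Let $I_X$ be affine on a segment $[v_0,v_1]\subset\D(I_X)$ with midpoint $v$. We must show that $v_0=v_1$.

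If $v\in\rint C_X$, take a maximizer $u$ for $v$. The function $y\mapsto I_X(y)-u\cdot y+K_X(u)$ is non-negative, affine on the segment, and zero at its midpoint. So it vanishes at both ends, which means that $u$ is a maximizer for $v_0$ and for $v_1$. Since $u\in\intr D$ by Lemma~\ref{lem:steep}, we get $v_0=\nabla K_X(u)=v_1$.

If $v\notin\rint C_X$, then by Lemma~\ref{lem:faces} the point $v$, and with it the whole segment, lies in a face $\D(I_{X|C})$ with $C\in\F^*_+(C_X)$. By the same lemma, $I_{X|C}$ is affine on the segment. As $X|C$ satisfies (iii), induction gives $v_0=v_1$.
\end{proof}

\begin{remark}
The other theorem of \cite{V}, its Theorem~1, says that \eqref{eq:restr} and \eqref{eq:P'} are equivalent for each charged $L$. We used one direction only, but the other is also immediate. Given $u\in\D(K_{X|L})\setminus G_L$, choose $n$ with $u\cdot n>h:=\sup_{z\in G_L}z\cdot n$; then $n\cdot\ell=0$. Fix $v\in\D(I_{X|L})$, so that $I_X(v)<\infty$ by $M\ge M_L$. For $t\ge0$, formula \eqref{eq:key} gives $I_X(v+tn)\le I_X(v)+th$, whereas $I_{X|L}(v+tn)\ge u\cdot v-K_{X|L}(u)+t\,u\cdot n$. So \eqref{eq:restr} fails at $v+tn$ for large $t$.
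\end{remark}

\end{document}
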